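\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Hilbert--Kamke Problem in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $k\geq 2$. The Hilbert--Kamke problem asks for the least number $G_K(k)$ of totally positive integers of $K$ needed to realize prescribed large power sums of degrees $1,\ldots,k$, subject to the natural congruence and order conditions. Arkhipov and Mit'kin solved it for $K=\Q$, where $G_\Q(k)\sim 2^k$. We determine the rate of growth for every number field. If $\theta_K$ is the maximum of $p^{1/(e(q-1))}$ over the primes of $K$, where $p$, $q$ and $e$ are the residue characteristic, the norm and the ramification index, then $\frac14\theta_K^k\leq G_K(k)\leq 17k^4\theta_K^k$. Up to an error $O(k^4\theta_K^{k/2})$, the only obstruction comes from the distribution of the variables modulo a single prime ideal. The best bound independent of the field is $(1+o(1))2^k$, and a factor growing like a power of $k$ is needed in the upper estimate even for $K=\Q(\sqrt2)$. The main step is an estimate for iterated sumsets of the moment curve over an arbitrarily ramified $p$-adic ring, which replaces Birch's uniform bound $k^{16k^2}$ by an asymptotically optimal one.
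\end{abstract}

\maketitle

\section{Notation and Overview}

\subsection{Notation}
For subsets $A$ and $B$ of an abelian group, we write $A+B=\{a+b:\;a\in A,\,b\in B\}$, and $sA$ is the sum of $s$ copies of $A$. An integer $k\geq 2$ is fixed throughout, and
$$\nu(x)=(x,x^2,\ldots,x^k).$$
For a commutative ring $\mathcal R$, let $\Lambda(\mathcal R)$ be the additive subgroup of $\mathcal R^k$ generated by $\nu(\mathcal R)$. As $\nu(0)=0$, the sumsets $s\nu(\mathcal R)$ increase with $s$.

A \emph{$p$-adic ring} is the ring of integers $O$ of a finite extension $F$ of $\Q_p$. We denote by $\pi$ a prime element, by $v$ the valuation with $v(\pi)=1$, by $q$ the order of the residue field, and by $e=v(p)$ the ramification index. Put
$$\theta=\theta(O)=p^{\frac{1}{e(q-1)}}.$$
Then $\theta(\Z_2)=2$, while $\theta\leq\sqrt3$ for every other $p$-adic ring. For $r\geq0$, let $\Lambda_r$ be the subgroup of $\Lambda=\Lambda(O)$ generated by the differences $\nu(x')-\nu(x)$ with $x'\equiv x\pmod{\pi^r}$. Thus $\Lambda=\Lambda_0\supseteq\Lambda_1\supseteq\ldots$. We define
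$$\gamma(O,k)=\min\{s:\;s\nu(O)=\Lambda\},\qquad D(O,k)=\min\{s:\;s\nu(O)+\Lambda_1=\Lambda\}.$$
The image of $\nu(x)$ in $\Lambda/\Lambda_1$ depends only on $x$ modulo $\pi$. So $D(O,k)$ is the number of summands forced by the constraints on how many variables lie in each class modulo $\pi$.

Let $K$ be a number field of degree $n$, with ring of integers $\oo$ and different $\mathfrak d$. The completion of $\oo$ at a prime $\pp$ is $\oo_\pp$. We set
$$\theta_K=\max_\pp\theta(\oo_\pp),\qquad \gamma_K(k)=\sup_\pp\gamma(\oo_\pp,k),\qquad D_K(k)=\sup_\pp D(\oo_\pp,k).$$
The component of $\xi\in K_\infty=K\otimes\R$ at an infinite place $w$ is $\xi_w$, and $|\xi|=\max_w|\xi_w|$. An element is \emph{totally positive} if its components at the real places, if any, are positive.

Let $s\geq k$, $\epsilon>0$ and $P\geq1$. We call $\bb=(b_1,\ldots,b_k)$ \emph{$(s,\epsilon,P)$-admissible} if $\bb\in\Lambda(\oo)$ and there are $\xi_1,\ldots,\xi_s\in K_\infty$ such that
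\begin{itemize}
\item[(a)] $\xi_1^j+\ldots+\xi_s^j=b_j/P^j$ for $1\leq j\leq k$;
\item[(b)] $|\xi_i|\leq1$ for all $i$, and $\xi_{i,w}\geq\epsilon$ at every real place $w$;
\item[(c)] $|\xi_{i,w}-\xi_{l,w}|\geq\epsilon$ for $1\leq i<l\leq k$ at every infinite place $w$.
\end{itemize}
Membership in $\Lambda(\oo)$ is the congruence condition. Conditions (a)--(c) are the order conditions, which ask for a nondegenerate solution at infinity. Finally, $G_K(k)$ is the least $s_0\geq k$ with the following property: for all $s\geq s_0$ and $\epsilon>0$, and all $P$ sufficiently large in terms of $K$, $s$ and $\epsilon$, the system
\begin{equation}\label{system}
x_1^j+\ldots+x_s^j=b_j\qquad(1\leq j\leq k)
\end{equation}
has a solution in totally positive $x_i\in\oo$ whenever $\bb$ is $(s,\epsilon,P)$-admissible.

\subsection{Overview}
The system \eqref{system} is the simultaneous form of Waring's problem. It was proposed by Hilbert, and Kamke \cite{kamke} proved that a bounded number of variables suffices over $\Q$. The circle method was later brought to bear by Mardzhanishvili, Hua and others; see \cite{ack} for the history. The true number of variables turned out to be exponential in $k$, because of an obstruction at the prime $2$. Up to minor differences in the wording of the order conditions, the results are as follows.

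\begin{known}[Arkhipov \cite{arkhipov}, Mit'kin \cite{mitkin1}]\label{known-Q}
We have $2^k-1\leq G_\Q(k)\leq 3k^32^k$, and $G_\Q(k)\sim2^k$ as $k\to\infty$.
\end{known}

Mit'kin \cite{mitkin2} went on to find the exact value for $k\geq12$.

For number fields, Siegel \cite{siegel} raised the question whether the number of variables in Waring's problem can be bounded independently of the field. The local difficulty lies with highly ramified primes, where Hensel's lemma only applies modulo a power of $\pi$ that grows with $e$. For a single power it was overcome by Ramanujam \cite{ramanujam} and by Birch \cite{birch}. Birch worked with elementary symmetric functions, and his argument covers all $k$ power sums at once.

\begin{known}[Birch \cite{birch}]\label{known-birch}
If $O$ is a $p$-adic ring, then every sum of elements of $\nu(O)$ is a sum of at most $k^{16k^2}$ of them.
\end{known}

On the analytic side, Wooley's mean value theorem for number fields \cite{wooley} allows the circle method to run with $O(k^2)$ variables. The size of $G_K(k)$ is therefore a local question, and two things remain to be decided. Can ramification make a field need substantially more variables than $\Q$? And what takes the place of $2^k$ for a given field? We know of no uniform bound better than Theorem \ref{known-birch}, and of no general answer to the second question. We begin by answering both locally.

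\begin{theorem}\label{thm-local}
Let $O$ be a $p$-adic ring and let $k\geq2$.
\begin{itemize}
\item[1.] $\gamma(O,k)\leq16k^4\theta^k$.
\item[2.] $D(O,k)\leq\gamma(O,k)\leq D(O,k)+16k^4\theta^{k/q}$.
\item[3.] $D(O,k)\geq(q-1)(p^{\lceil t/e\rceil}-1)$, where $t=\lfloor k/(q-1)\rfloor$.
\item[4.] $D(\Z_p,k)\leq(p-1)(p^{\lceil k/(p-1)\rceil}-1)$, with equality when $p-1$ divides $k$. In particular, $D(\Z_2,k)=2^k-1$.
\end{itemize}
\end{theorem}

So ramification lowers the exponential rate. Passing to number fields, we obtain our main result. All its constants are absolute.

\begin{theorem}\label{thm-global}
Let $K$ be a number field and let $k\geq2$. Then
\begin{itemize}
\item[1.] $\frac14\theta_K^k\leq G_K(k)\leq17k^4\theta_K^k$, and
\item[2.] $D_K(k)\leq G_K(k)\leq D_K(k)+17k^4\theta_K^{k/2}$.
\end{itemize}
In particular, for fixed $K$, we have $G_K(k)^{1/k}\to\theta_K$ and $G_K(k)\sim D_K(k)$ as $k\to\infty$.
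\end{theorem}

This identifies the fields that need the most variables.

\begin{corollary}\label{cor-uniform}
Let $K$ be a number field and let $k\geq170$.
\begin{itemize}
\item[1.] If $K$ embeds in $\Q_2$, then $2^k-1\leq G_K(k)\leq2^k+17k^42^{k/2}$.
\item[2.] Otherwise, $G_K(k)\leq17k^43^{k/2}<2^k-1$.
\end{itemize}
Consequently, $\sup_KG_K(k)=2^k+O(k^42^{k/2})$.
\end{corollary}

We do not obtain a closed formula for $D_K(k)$ in general. The next two examples show that the lower bound in Theorem \ref{thm-global}.1 can have the right order, and that the factor $17k^4$ in the upper bound cannot be replaced by a constant depending on $K$.

\subsection*{Example A.1}
Let $K=\Q(i)$. The primes above $5$ have completion $\Z_5$, so $\theta=5^{1/4}$ for them. The prime $1+i$ has $\theta=\sqrt2$, the prime $3$ has $\theta=3^{1/8}$, and all remaining primes have $\theta\leq7^{1/6}<\sqrt2$. Hence $\theta_K=5^{1/4}$, and the dominant obstruction is not $2$-adic. Theorems \ref{thm-local} and \ref{thm-global} give $G_K(k)\sim4\cdot5^{k/4}$ as $k\to\infty$ through multiples of $4$.

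\subsection*{Example A.2}
Let $K=\Q(\sqrt2)$. Here $2$ ramifies while $3$ and $5$ are inert, so $\theta_K=\sqrt2$. By Theorem \ref{thm-global}.2 and Lemma \ref{lem-digits} below,
$$G_K(k)\geq\Big(\frac{k}{8\log_2k}\Big)^{1/2}\theta_K^k-1$$
for infinitely many $k$.

\medskip

The upper bounds come from finding a full coset inside a short iterated sumset. If $q^N\geq k$, then one variable from each class modulo $\pi^N$ already yields a whole coset of $\Lambda_N$, however ramified $O$ may be. What is left is a problem in the finite group $\Lambda/\Lambda_N$, which has few generators and whose exponent we can estimate. Like Birch, we work with the polynomial whose roots are the variables. The evenly distributed interpolation nodes that we use are classical in the theory of integer-valued polynomials (see \cite{amice}). The lower bound extends Arkhipov's $2$-adic obstruction by means of Lubin--Tate series, whose coefficients were studied as integer-valued polynomials by de Shalit and Iceland \cite{deshalit}.

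Section \ref{sec-background} lists the results that we quote. Section \ref{sec-sumsets} contains the local theory, and Section \ref{sec-global} transfers it to number fields by a standard application of the circle method.

\section{Formal Groups and Exponential Sums}\label{sec-background}

Two known results enter the local argument. For $x\in O$, let $\omega(x)$ be the solution of $\omega^q=\omega$ that is congruent to $x$ modulo $\pi$. The first result collects the basic properties of the formal $O$-module attached to $\pi T+T^q$.

\begin{known}[Lubin--Tate \cite{lubintate}]\label{known-LT}
For $x\in O$, there is a unique series $[x](T)=xT+\ldots\in O[[T]]$ commuting with $\pi T+T^q$ under composition. These series commute with one another, and $[\omega(x)](T)=\omega(x)T$. There is a series $\lambda(T)=T+\ldots\in F[[T]]$ such that $[x](T)=\lambda^{-1}(x\lambda(T))$ for all $x$. If $\eta^{q-1}=-\pi$, then $[x](\eta)$ depends only on $x$ modulo $\pi$.
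\end{known}

The second is Weil's bound for Dirichlet characters modulo $T^{k+1}$; see \cite[Theorem 2.1]{wan}.

\begin{known}\label{known-weil}
Let $\chi$ be a nontrivial character of the group of units of $\F_q[T]/(T^{k+1})$ with constant term $1$. Then $|\sum_{x\in\F_q}\chi(1-xT)|\leq(k-1)\sqrt q$.
\end{known}

The remaining estimates are used only in Section \ref{sec-global}, and their implied constants may depend on $K$, $k$ and $\varepsilon>0$. We write $E(\xi)=\exp(2\pi i\Tr\xi)$ for $\xi\in K_\infty$, and $\kappa=k(k+1)/2$.

\begin{known}[Wooley {\cite[Section 15]{wooley}}]\label{known-wooley}
The number of solutions of $\nu(x_1)+\ldots+\nu(x_\kappa)=\nu(y_1)+\ldots+\nu(y_\kappa)$ with $x_i,y_i\in\oo$ and $|x_i|,|y_i|\leq P$ is $O(P^{n\kappa+\varepsilon})$.
\end{known}

\begin{known}[Hua \cite{hua}]\label{known-hua}
Let $\ba\in(K/\mathfrak d^{-1})^k$ have annihilator $\mathfrak a\subseteq\oo$. Then
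$$S(\ba):=\frac1{\mathrm N\mathfrak a}\sum_{x\in\oo/\mathfrak a}E(\ba\cdot\nu(x))\ll(\mathrm N\mathfrak a)^{-1/k+\varepsilon}.$$
\end{known}

We also need the estimates of Weyl and van der Corput over convex sets. Item 1 below is \cite[Proposition 3]{sw1} combined with Dirichlet's approximation theorem, and Item 2 is \cite[Proposition 2.1]{sw2}. Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{known}\label{known-weyl}
Let $\Omega\subseteq\R^d$ be bounded and convex, and let $g(x)=\sum_{1\leq|\mathbf i|\leq k}c_{\mathbf i}x^{\mathbf i}$ be a real polynomial. The following hold with constants independent of $g$ and $P$.
\begin{itemize}
\item[1.] For each small $\rho>0$ there is $\delta>0$ such that either $$\sum_{x\in\Z^d\cap P\Omega}\exp(2\pi ig(x))\ll P^{d-\delta},$$ or for every $\mathbf i$ there is a positive integer $r\leq P^\rho$ with $\|rc_{\mathbf i}\|\leq P^{\rho-|\mathbf i|}$.
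\item[2.] $\int_\Omega\exp(2\pi ig(x))\,dx\ll(1+\max|c_{\mathbf i}|)^{-1/k}$.
\end{itemize}
\end{known}

\section{Iterated Sumsets}\label{sec-sumsets}

In this section $O$ is a fixed $p$-adic ring, and we prove Theorem \ref{thm-local}. We first translate power sums into polynomials. For $R\in1+X^{-1}F[[X^{-1}]]$, write $\log R=-\sum_{j\geq1}b_jX^{-j}/j$ and put $\psi(R)=(b_1,\ldots,b_k)$. The map $\psi$ turns products into sums, depends only on $R$ modulo $X^{-k-1}$, and satisfies $\psi(1-x/X)=\nu(x)$.

For a monic polynomial $Q$ of degree $d$, put $\psi(Q)=\psi(Q/X^d)$. This is the sum of $\nu$ over the roots of $Q$. Let $(QR)_+$ denote the polynomial part of $QR$. It is monic of degree $d$, and $(QR)_+/X^d$ agrees with $QR/X^d$ modulo $X^{-d-1}$. Hence
\begin{equation}\label{truncate}
\psi\big((QR)_+\big)=\psi(Q)+\psi(R)\qquad\mbox{whenever $d\geq k$}.
\end{equation}
To make use of \eqref{truncate}, we need to know when the new polynomial splits over $O$.

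\begin{lemma}\label{lem-split}
Let $N\geq1$, let $u_1,\ldots,u_d\in O$ be distinct modulo $\pi^N$, and let $Q=\prod_i(X-u_i)$. Suppose $\widetilde Q\in F[X]$ is monic of degree $d$ and
$$v(\widetilde Q(u_i))\geq v(Q'(u_i))+N\qquad\mbox{for all $i$}.$$
Then $\widetilde Q=\prod_i(X-y_i)$ with $y_i\in u_i+\pi^NO$.
\end{lemma}

\begin{proof}
By partial fractions, $\widetilde Q/Q=1+\sum_lc_l/(X-u_l)$, where $c_l=\widetilde Q(u_l)/Q'(u_l)\in\pi^NO$. Fix $i$. For $l\neq i$, the elements $g_l=\pi^N/(u_i-u_l)$ and $h_l=c_l/(u_i-u_l)$ lie in $\pi O$. Substituting $X=u_i+\pi^NZ$ gives
$$\frac{\widetilde Q(u_i+\pi^NZ)}{\pi^NQ'(u_i)}=\Big(Z+\frac{c_i}{\pi^N}+\sum_{l\neq i}\frac{h_lZ}{1+g_lZ}\Big)\prod_{l\neq i}(1+g_lZ).$$
This polynomial lies in $O[Z]$ and is congruent to $Z+c_i/\pi^N$ modulo $\pi$. By Hensel's lemma it has a root in $O$. Thus $\widetilde Q$ has a root in each of the $d$ disjoint sets $u_i+\pi^NO$.
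\end{proof}

For the rest of the section, $N$ is the positive integer defined by
$$q^{N-1}<k\leq q^N.$$
The next lemma supplies the full coset. Note that the number of summands does not depend on $e$.

\begin{lemma}\label{lem-coset}
The sumset $\sum_{C\in O/\pi^NO}\nu(C)$, which has one summand for each residue class $C$ modulo $\pi^N$, is a coset of $\Lambda_N$.
\end{lemma}

\begin{proof}
The sumset lies in a coset of $\Lambda_N$. The generating set of $\Lambda_N$ is closed under negation, so it suffices to show that the sumset is stable under adding $\nu(x')-\nu(x)$ when $x'\equiv x\pmod{\pi^N}$.

An arbitrary element of the sumset is $\psi(Q)$, where $Q=\prod_i(X-u_i)$ and the $u_i$ form a complete system of residues modulo $\pi^N$. Put
$$\widetilde Q=\Big(Q\cdot\frac{X-x'}{X-x}\Big)_+=Q+(x-x')\frac{Q(X)-Q(x)}{X-x}.$$
By \eqref{truncate}, $\psi(\widetilde Q)=\psi(Q)+\nu(x')-\nu(x)$. Moreover,
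$$\widetilde Q(u_i)=(x-x')\prod_{l\neq i}(x-u_l).$$
For $1\leq r\leq N$, every class modulo $\pi^r$ contains exactly $q^{N-r}$ of the $u_l$. Therefore
$$v\Big(\prod_{l\neq i}(x-u_l)\Big)\geq\sum_{r=1}^N(q^{N-r}-1)=v(Q'(u_i)).$$
As $v(x-x')\geq N$, Lemma \ref{lem-split} applies. The roots of $\widetilde Q$ are again a complete system of residues modulo $\pi^N$, so $\psi(\widetilde Q)$ lies in the sumset.
\end{proof}

We next bound the exponents of the groups $\Lambda_r/\Lambda_N$. Choose representatives $d_0=0,d_1,\ldots,d_{q-1}$ for the classes modulo $\pi$. For an integer $i\geq0$ with base $q$ expansion $\sum_li_lq^l$, put $z_i=\sum_ld_{i_l}\pi^l$. Then $z_0=0$, and
\begin{equation}\label{nodes}
z_i\equiv z_j\pmod{\pi^l}\quad\mbox{if and only if}\quad i\equiv j\pmod{q^l}.
\end{equation}

\begin{lemma}\label{lem-exponent}
Let $0\leq r\leq N$, and put
$$t_r=\sum_{l=r+1}^N\lceil k/q^l\rceil,\qquad M_r=p^{\lfloor\log_pk\rfloor+\lceil t_r/e\rceil}.$$
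Then $M_r$ annihilates $\Lambda_r/\Lambda_N$.
\end{lemma}

\begin{proof}
Let $x'\equiv x\pmod{\pi^r}$. Put $u_i=x+z_i$ for $0\leq i<k$, and write
$$Q=\prod_{i=0}^{k-1}(X-u_i)=\sum_{m=0}^ka_m(X-x)^m.$$
By \eqref{nodes}, each class modulo $\pi^l$ contains at most $\lceil k/q^l\rceil$ of the $u_i$, and the class of $x$ contains exactly this many. So the $u_i$ are distinct modulo $\pi^N$, and
\begin{equation}\label{derivative}
v(Q'(u_i))\leq\sum_{l=1}^N\big(\lceil k/q^l\rceil-1\big)=t_0-N.
\end{equation}
Also, $w:=\sum_i\min\{v(z_i),r\}=t_0-t_r$. Since $Q(x+\pi^rZ)=\prod_i(\pi^rZ-z_i)$ lies in $\pi^wO[Z]$, we have $v(a_m)\geq w-rm$.

For $1\leq j\leq k$, let $Q_j=\sum_{m\geq j}a_m(X-x)^{m-j}$ be the polynomial part of $Q/(X-x)^j$. We claim that
\begin{equation}\label{quotient}
v(Q_j(u_i))\geq w-rj.
\end{equation}
If $v(z_i)\geq r$, every term of $Q_j(u_i)=\sum_{m\geq j}a_mz_i^{m-j}$ satisfies this bound. If $v(z_i)<r$, then $Q(u_i)=0$ gives $Q_j(u_i)=-\sum_{m<j}a_mz_i^{m-j}$, and every term of this sum satisfies it. This proves \eqref{quotient}.

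Now consider
$$\widetilde Q=\Big(Q\cdot\Big(\frac{X-x'}{X-x}\Big)^{M_r}\Big)_+=Q+\sum_{j=1}^k\binom{M_r}{j}(x-x')^jQ_j.$$
For $1\leq j\leq k$, the integer $\binom{M_r}{j}=\frac{M_r}{j}\binom{M_r-1}{j-1}$ is divisible by $p^{\lceil t_r/e\rceil}$, and hence by $\pi^{t_r}$. Together with \eqref{quotient} and \eqref{derivative}, this gives
$$v(\widetilde Q(u_i))\geq t_r+w=t_0\geq v(Q'(u_i))+N.$$
Lemma \ref{lem-split} now shows that $\psi(\widetilde Q)-\psi(Q)\in\Lambda_N$. By \eqref{truncate}, this difference is $M_r(\nu(x')-\nu(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Write $A=\nu(O)$, $\gamma=\gamma(O,k)$ and $D=D(O,k)$. Clearly $D\leq\gamma$. The group $\Lambda/\Lambda_1$ is generated by the images of $\nu(d_1),\ldots,\nu(d_{q-1})$, and it is annihilated by $M_0$ in view of Lemma \ref{lem-exponent}. Hence
\begin{equation}\label{Dbound}
D\leq(q-1)(M_0-1).
\end{equation}
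Moreover, if $sA$ contains a coset of $\Lambda_1$, then $\gamma\leq D+s$. We prove Items 1 and 2 in three cases.

\subsection*{Case A} Suppose $q<k$, so that $N\geq2$.

Let $u$ run over a system of representatives modulo $\pi^N$, and let $u^*$ be the element of $\{d_0,\ldots,d_{q-1}\}$ congruent to $u$ modulo $\pi$. The differences $\nu(u)-\nu(u^*)$ generate $\Lambda_1/\Lambda_N$, and this group is annihilated by $M_1$. So the sumset
$$\sum_u(M_1-1)\{\nu(u),\nu(u^*)\}$$
meets every coset of $\Lambda_N$ within some coset of $\Lambda_1$. Adding the sumset from Lemma \ref{lem-coset}, we find that $(q^NM_1)A$ contains a coset of $\Lambda_1$. Thus $\gamma\leq D+q^NM_1$.

To estimate these quantities, note that $t_r\leq\frac{k}{q^r(q-1)}+N-r$ and $\lceil t_r/e\rceil\leq1+(t_r-1)/e$. For $r\in\{0,1\}$ we have $N-r-1\geq0$, and it follows that $M_r\leq kp^{N-r}\theta^{k/q^r}$. Since $p^{N-1}\leq q^{N-1}<k$ and $p\leq q<k$, we obtain
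$$M_0\leq k^3\theta^k,\qquad M_1\leq k^2\theta^{k/q},\qquad q^N\leq k^2.$$
Hence $\gamma\leq D+k^4\theta^{k/q}$, while $D\leq k^4\theta^k$ by \eqref{Dbound}. Items 1 and 2 follow. In the other two cases, we obtain both items by showing that $\gamma\leq16k^4$.

\subsection*{Case B} Suppose $k\leq q<4k^2$.

Now $N=1$ and $t_0=1$, so $M_0$ is the least power of $p$ exceeding $k$. If $q>k$, then $M_0\leq q$. If $q=k$, then $M_0=pk\leq k^2$. In either event $M_0<4k^2$. By Lemma \ref{lem-coset}, $qA$ contains a coset of $\Lambda_1$. Therefore \eqref{Dbound} gives $\gamma\leq D+q\leq qM_0\leq16k^4$.

\subsection*{Case C} Suppose $q\geq4k^2$.

Put $y=\sqrt q/k\geq2$ and $m=2k^2$. As $k\leq y^{k-1}$, we have $q^k=(ky)^{2k}\leq y^m$. The group in Theorem \ref{known-weil} has order $q^k$, and the character sums there have absolute value at most $q/y$. By orthogonality, each element of that group has at least
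$$q^{m-k}\big(1-(q^k-1)y^{-m}\big)>0$$
representations as a product of $m$ factors $1-xT$ with $x\in\F_q$.

Let $\bb\in\Lambda$. Then $\bb=\psi(R)$, where $R\in1+X^{-1}O[[X^{-1}]]$ is a product of factors $(1-x/X)^{\pm1}$. Choose $u_1,\ldots,u_k\in O$ distinct modulo $\pi$, and put $Q=\prod_i(X-u_i)$. Taking $T=X^{-1}$ above, we find $x_1,\ldots,x_m\in O$ such that
$$R_1:=R\prod_{i=1}^m(1-x_i/X)^{-1}\equiv Q/X^k\pmod{(\pi,X^{-k-1})}.$$
The polynomial $\widetilde Q=(X^kR_1)_+$ is congruent to $Q$ modulo $\pi$, so it splits over $O$ by Lemma \ref{lem-split}. By \eqref{truncate}, $\bb=\psi(\widetilde Q)+\sum_i\nu(x_i)\in(k+m)A$. Hence $\gamma\leq2k^2+k\leq16k^4$, and Items 1 and 2 are proved.

\medskip

We turn to Item 3. For $1\leq j\leq q-1$, write $([x](T))^j=\sum_{m\geq j}c_{j,m}(x)T^m$ in the notation of Theorem \ref{known-LT}. Each $c_{j,m}$ maps $O$ into $O$. The formula $[x](T)=\lambda^{-1}(x\lambda(T))$ shows that $c_{j,m}$ is a polynomial over $F$ of degree at most $m$ without constant term. Since $[x]$ commutes with $T\mapsto\zeta T$ whenever $\zeta^{q-1}=1$, only exponents $m\equiv j\pmod{q-1}$ occur. Substituting $T=\eta$, where $\eta^{q-1}=-\pi$, and using $[x](\eta)=\omega(x)\eta$, we get
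$$\omega(x)^j=\sum_{i\geq0}c_{j,\,j+i(q-1)}(x)(-\pi)^i.$$
The terms with $i<t$ have degree at most $t(q-1)\leq k$. So $\omega(x)^j$ is congruent modulo $\pi^t$, for all $x\in O$, to a fixed $F$-linear form in $\nu(x)$.

For $\zeta^{q-1}=1$, the indicator function of $\zeta+\pi O$ is $\frac1{q-1}\sum_{j=1}^{q-1}\zeta^{-j}\omega(x)^j$. It too is therefore congruent modulo $\pi^t$ to a linear form in $\nu(x)$. The image of $\Z$ in $O/\pi^tO$ is $\Z/p^a\Z$, where $a=\lceil t/e\rceil$. These $q-1$ linear forms thus induce a surjective homomorphism
$$\Lambda/\Lambda_1\longrightarrow(\Z/p^a\Z)^{q-1}$$
that sends each element of $A$ to zero or to a standard basis vector. Reaching $(-1,\ldots,-1)$ takes at least $(q-1)(p^a-1)$ summands, which proves Item 3.

Finally, let $O=\Z_p$ and $a=\lceil k/(p-1)\rceil$. The polynomials $\binom x1,\ldots,\binom xk$ have the same $\Q$-span as $x,\ldots,x^k$. So we may embed $\Lambda$ in $\Q_p[T]/(T^{k+1})$ by sending $\nu(x)$ to $(1+T)^x-1$. The image of $\Lambda_1$ contains $(1+T)^u((1+T)^p-1)$ for all integers $u\geq0$. Hence it contains the ideal of $\Z[T]/(T^{k+1})$ generated by $T\Phi_p(1+T)$, where $\Phi_p$ is the cyclotomic polynomial. In $\Z[T]/(\Phi_p(1+T))$, the element $T^{p-1}$ divides $p$, so $T^k$ divides $p^a$. It follows that $p^aT$ lies in the above ideal. Therefore $p^a\nu(u)\in\Lambda_1$ for $u=1,\ldots,p-1$, whence $D\leq(p-1)(p^a-1)$. When $p-1$ divides $k$, Item 3 gives the reverse inequality. This proves Item 4.
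\end{proof}

In a ramified ring, the digits of $k$ can make $D(O,k)$ much larger than the bound in Item 3. The following instance was used in Example A.2.

\begin{lemma}\label{lem-digits}
There are infinitely many $k$ with
$$D(\Z_2[\sqrt2],k)\geq\Big(\frac{k}{8\log_2k}\Big)^{1/2}2^{k/2}-1.$$
\end{lemma}

\begin{proof}
Here $q=e=2$. Given $J\geq1$, choose $L$ with $2J<2^L\leq4J$, and put $m=2^L(2^J-1)+1$ and $k=2m-1$. Then $2^J\leq k\leq8J2^J$, so $2^J\geq k/(8\log_2k)$.

Let $f$ be the indicator function of the units of $O$, and let $H$ be the polynomial of degree at most $k$ agreeing with $f$ at $z_0,\ldots,z_k$. Note $H(0)=0$. For any other $x\in O$, Newton's interpolation formula gives
$$f(x)-H(x)=\Delta\prod_{i=0}^k(x-z_i),$$
where $\Delta$ is the divided difference of $f$ at $z_0,\ldots,z_k,x$. The integer $k+1$ has $J+1$ binary digits equal to $1$. So, by \eqref{nodes}, the product has valuation at least $\sum_{l\geq1}\lfloor(k+1)/2^l\rfloor=k-J$.

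Among these $k+2$ points, let $x_1,\ldots,x_{m_0}$ be the nonunits and $1+y_1,\ldots,1+y_{m_1}$ the units. Then $\{m_0,m_1\}=\{m,m+1\}$. The number $-\Delta$ is the divided difference of $1-f$ at all $k+2$ points, which equals the divided difference at $x_1,\ldots,x_{m_0}$ of
$$\prod_{l=1}^{m_1}(X-1-y_l)^{-1}=\sum_{j\geq0}h_j(y_1,\ldots,y_{m_1})(X-1)^{-m_1-j}.$$
Here $h_j$ is the complete homogeneous symmetric polynomial of degree $j$. The divided difference of $X^{m_0-1+i}$ at $m_0$ points is $h_i$ of those points. Expanding in powers of $X$, we obtain
$$\Delta=\sum_{i,j\geq0}\pm\binom{m_0+m_1+i+j-2}{m_0+i-1}h_i(x_1,\ldots,x_{m_0})\,h_j(y_1,\ldots,y_{m_1}).$$
The term indexed by $(i,j)$ has valuation at least $i+j$, which is at least $2J$ if $\max\{i,j\}\geq2^L-1$. Otherwise, both $m_0+i-1$ and $m_1+j-1$ have binary digit $1$ in each of the positions $L,\ldots,L+J-1$, and Kummer's theorem shows that $2^J$ divides the binomial coefficient. Hence $v(\Delta)\geq2J$.

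We conclude that $f\equiv H\pmod{\pi^{k+J}}$ on $O$. As in the proof of Theorem \ref{thm-local}.3, this gives $D(O,k)\geq2^{(k+J)/2}-1$, and the lemma follows.
\end{proof}

\section{Power Sums in Number Fields}\label{sec-global}

We now deduce Theorem \ref{thm-global} and Corollary \ref{cor-uniform}. The link with Section \ref{sec-sumsets} is the following local-global comparison. Implied constants in its proof may depend on $K$, $k$, $s$ and $\epsilon$, but not on $\bb$ or $P$.

\begin{lemma}\label{lem-transfer}
For every number field $K$ and every $k\geq2$,
$$\gamma_K(k)\leq G_K(k)\leq\max\{\gamma_K(k)+k,\;2k^2+1\}.$$
\end{lemma}

\begin{proof}
By Theorem \ref{thm-local}.1, $\gamma_K(k)$ is finite. In particular, each $\Lambda(\oo_\pp)$ is compact.

\subsection*{Step A} The lower bound.

The group $\Lambda(\oo)$ has finite index in $\oo^k$. Indeed, suppose $\ba\in K^k$ and $\Tr(\ba\cdot\nu(x))=0$ for all $x\in\oo$. Then each homogeneous part $\Tr(a_jx^j)$ vanishes identically. Putting $x=1+y$ and taking the part linear in $y$ gives $\Tr(a_jy)=0$ for all $y$, so $a_j=0$.

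Let $k\leq s<\gamma(\oo_\pp,k)$. The set $s\nu(\oo_\pp)$ is a proper compact subset of $\Lambda(\oo_\pp)$, in which $\Lambda(\oo)$ is dense. So there are $\bb_0\in\Lambda(\oo)$ and an integer $m\geq1$ such that $\bb_0+m\oo^k$ lies in $\Lambda(\oo)$ and misses $s\nu(\oo_\pp)$. Put $\xi_i=i/(s+1)$. For large $P$, choose $\bb\in\bb_0+m\oo^k$ within a bounded distance of $\sum_i\nu(P\xi_i)$. The Jacobian of the power sums with respect to the first $k$ variables is $k!$ times a Vandermonde determinant. By the inverse function theorem, $\bb$ is $(s,\frac1{2s+2},P)$-admissible once $P$ is large. Yet \eqref{system} has no solution, so $G_K(k)>s$. Since $G_K(k)\geq k$ by definition, the lower bound follows.

\subsection*{Step B} An asymptotic formula for $s>2k^2$.

Let $\Omega\subseteq K_\infty$ be given by $0<\xi_w<2$ at the real places and $|\xi_w|<2$ at the complex places. For $\alpha\in(K_\infty/\mathfrak d^{-1})^k$ and $\beta\in K_\infty^k$, put
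$$f(\alpha)=\sum_{x\in\oo\cap P\Omega}E(\alpha\cdot\nu(x)),\qquad I(\beta)=\int_\Omega E(\beta\cdot\nu(\xi))\,d\xi.$$
We normalize $d\xi$ so that $\oo$ has covolume $1$, and $d\alpha$ and $d\beta$ so that $(\mathfrak d^{-1})^k$ has covolume $1$. The number of solutions of \eqref{system} with all $x_i\in\oo\cap P\Omega$ is
$$\mathcal N(\bb)=\int f(\alpha)^sE(-\alpha\cdot\bb)\,d\alpha.$$

Let $\tau=1/(2nk+4)$. The major arcs consist of the points $\alpha=\ba+\beta$, where $\ba\in(K/\mathfrak d^{-1})^k$ has additive order at most $P^\tau$ and $|\beta_j|\leq P^{\tau-j}$ for all $j$. For large $P$, arcs with distinct centers $\ba$ are disjoint. Their total measure is $O(P^{(2nk+1)\tau-n\kappa})$.

Take an integral basis $\vartheta_1=1,\vartheta_2,\ldots,\vartheta_n$, and view $\Tr(\alpha\cdot\nu(x))$ as a polynomial in the coordinates of $x$. Its coefficients of degree $j$ include $\Tr(\alpha_j)$ and $j\Tr(\alpha_j\vartheta_i)$ for $i\geq2$. Moreover, the traces against the $\vartheta_i$ identify $K_\infty/\mathfrak d^{-1}$ with $(\R/\Z)^n$. Apply Theorem \ref{known-weyl}.1 with $\rho=\tau/(nk+2)$. In its second alternative, we may take as a common denominator $k!$ times the product of the $nk$ integers $r$ belonging to these coefficients, and this places $\alpha$ in a major arc when $P$ is large. Hence $f(\alpha)\ll P^{n-\delta}$ off the major arcs, for some $\delta>0$. As $s>2\kappa$, Theorem \ref{known-wooley} bounds the contribution of these $\alpha$ by
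$$O\big(P^{(n-\delta)(s-2\kappa)+n\kappa+\varepsilon}\big)=o(P^{n(s-\kappa)}).$$

On a major arc, we split the sum $f(\alpha)$ into classes modulo the order of $\ba$ and compare each part with an integral. This gives
$$f(\ba+\beta)=P^nS(\ba)I(P\beta_1,\ldots,P^k\beta_k)+O(P^{n-1+2\tau}).$$
Because $(2nk+3)\tau<1$, the error contributes $o(P^{n(s-\kappa)})$ to $\mathcal N(\bb)$.

At most $(\mathrm N\mathfrak a)^k$ points $\ba$ have annihilator $\mathfrak a$. Since $s>k(k+1)$, Theorem \ref{known-hua} shows that $\sum_\ba|S(\ba)|^s$ converges. The integral $I$ factors over the infinite places, so Theorem \ref{known-weyl}.2 gives $I(\beta)\ll\prod_w(1+\max_j|\beta_{j,w}|)^{-1/k}$. Each place accounts for at most $2k$ real coordinates of $\beta$, so $|I|^s$ is integrable for $s>2k^2$. We may therefore complete both the sum over $\ba$ and the integral over $\beta$. With $\bb_P=(b_1/P,\ldots,b_k/P^k)$, we obtain
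\begin{equation}\label{asymptotic}
\mathcal N(\bb)=P^{n(s-\kappa)}\big(\mathfrak S(\bb)\,\mathfrak J(\bb_P)+o(1)\big)
\end{equation}
uniformly in $\bb$, where
$$\mathfrak S(\bb)=\sum_\ba S(\ba)^sE(-\ba\cdot\bb),\qquad\mathfrak J(\mathbf c)=\int_{K_\infty^k}I(\beta)^sE(-\beta\cdot\mathbf c)\,d\beta.$$

\subsection*{Step C} Positivity of the main term when also $s\geq\gamma_K(k)+k$.

Let $\Sigma$ denote the map $(x_1,\ldots,x_s)\mapsto\sum_i\nu(x_i)$. Over every completion of $K$, it is a submersion at each point whose first $k$ coordinates are distinct.

By Fourier inversion, $\mathfrak J$ is the continuous density of the image under $\Sigma$ of the measure on $\Omega^s$. It is therefore positive at the image of any point of the open set $\Omega^s$ where $\Sigma$ is a submersion. The points satisfying conditions (b) and (c) in the definition of admissibility form a compact set of such points. Hence $\mathfrak J(\bb_P)\gg1$ for all $(s,\epsilon,P)$-admissible $\bb$.

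By the Chinese Remainder Theorem, $\mathfrak S=\prod_\pp\sigma_\pp$, where $\sigma_\pp$ is the part of the sum over the $\pp$-primary points $\ba$. These points form the dual group of $\oo_\pp^k$. So $\sigma_\pp$ is the continuous density of the image under $\Sigma$ of Haar measure on $\oo_\pp^s$. If $\bb\in\Lambda(\oo_\pp)$, then
$$\bb-\nu(1)-\ldots-\nu(k)\in\Lambda(\oo_\pp)=(s-k)\nu(\oo_\pp).$$
Thus $\bb$ is the image of a point where $\Sigma$ is a submersion, and $\sigma_\pp(\bb)>0$. By compactness, $\sigma_\pp$ has a positive minimum on $\Lambda(\oo_\pp)$. In addition,
$$\sum_\pp\sup|\sigma_\pp-1|\leq\sum_\ba|S(\ba)|^s<\infty.$$
Hence $\mathfrak S(\bb)\gg1$ on $\Lambda(\oo)$.

Now \eqref{asymptotic} gives $\mathcal N(\bb)>0$ for every admissible $\bb$ once $P$ is large. All elements of $P\Omega$ are totally positive, so the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
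Every residue field has $q\geq2$, so Items 1 and 2 of Theorem \ref{thm-local} give
$$\gamma_K(k)\leq16k^4\theta_K^k,\qquad D_K(k)\leq\gamma_K(k)\leq D_K(k)+16k^4\theta_K^{k/2}.$$
With Lemma \ref{lem-transfer}, these yield Item 2 and the upper bound in Item 1.

For the lower bound in Item 1, choose a prime $\pp$ with $\theta(\oo_\pp)=\theta_K$. If $q>k+1$, then $\theta_K\leq q^{1/(q-1)}\leq(k+1)^{1/k}$, so $\theta_K^k\leq k+1\leq4G_K(k)$. If $q\leq k+1$, then the exponent $a=\lceil t/e\rceil$ in Theorem \ref{thm-local}.3 satisfies $a\geq1$ and $p^{a+1}\geq\theta_K^k$. Hence
$$G_K(k)\geq(p-1)(p^a-1)\geq\Big(1-\frac1p\Big)^2p^{a+1}\geq\frac14\theta_K^k.$$
The two limit statements follow because $\theta_K>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-uniform}]
The inequality $17k^43^{k/2}<2^k-1$ holds for all $k\geq170$. If $K$ does not embed in $\Q_2$, then no completion of $\oo$ is $\Z_2$. Thus $\theta_K\leq\sqrt3$, and Item 2 follows from Theorem \ref{thm-global}.1.

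If $K$ embeds in $\Q_2$, then $\theta_K=2$. By Theorem \ref{thm-local}, the primes with $\oo_\pp=\Z_2$ have $D(\oo_\pp,k)=2^k-1$, and all others have $D(\oo_\pp,k)\leq16k^43^{k/2}<2^k-1$. So $D_K(k)=2^k-1$, and Item 1 follows from Theorem \ref{thm-global}.2.
\end{proof}

\end{document}
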